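\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{float}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{prob}[theorem]{Problem}
\numberwithin{equation}{section}

\def\cH{\mathcal H}
\def\cO{\mathcal O}
\def\cT{\mathcal T}
\def\cW{\mathcal W}
\def\F{{\mathbb F}}
\def\PG{{\rm PG}}
\def\Tr{{\rm Tr}}

\begin{document}

\title{Large partial ovoids of symplectic and Hermitian polar spaces via the trace}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\renewcommand{\thefootnote}{}\footnotetext{\emph{Mathematics Subject Classification (2020):} Primary 51E20. Secondary 05B25.}}

\begin{abstract}
We give short proofs of the lower bounds of Ceria, De Beule, Pavese and Smaldore for partial ovoids of $\cW(3,q)$, $\cW(5,q)$, $\cH(4,q^2)$, $\cH(6,q^2)$ and $\cH(8,q^2)$, including their maximality statements. For $\cW(3,q)$ and $\cH(4,q^2)$ the simpler argument also gives larger examples. In particular, $\cW(3,q)$ has a partial ovoid of size $q^{3/2}+q+1$ whenever $q$ is a square, and one of size $q^{5/3}+1$ whenever $q$ is a cube.
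\end{abstract}

\section{Introduction}

The {\em generators} of a finite classical polar space are its maximal subspaces. A {\em partial ovoid} is a set of points no two of which lie in a common generator. It is an {\em ovoid} if it meets all generators, and it is {\em maximal} if no point can be added to it.

Among the symplectic spaces $\cW(2n-1,q)$ and the Hermitian spaces $\cH(2n,q^2)$ with $n\ge2$, only $\cW(3,q)$ with $q$ even has ovoids. In the other cases one asks how large a partial ovoid can be. For $\cW(3,q)$, $q$ odd, Tallini \cite{T} obtained the upper bound $q^2-q+1$ and an example with $2q+1$ points; larger examples of size linear in $q$ are given in \cite{AP}. Upper bounds in higher dimension and in the Hermitian case are proved in \cite{BKMS1,BKMS}. For $q$ a power of $3$, a partial ovoid of $\cH(4,q^2)$ with $q^4+1$ points is constructed in \cite{MPS}.

Our subject is the following theorem, which collects the main results of Ceria, De Beule, Pavese and Smaldore \cite{CDPS}; see also \cite{Sm}.

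\begin{theorem}[\cite{CDPS}]\label{main}
\leavevmode
\begin{itemize}
\item[(A)] If $q$ is an odd square and $3\nmid q$, then $\cW(3,q)$ has a partial ovoid of size $(q^{3/2}+3q-q^{1/2}+3)/3$.
\item[(B)] $\cW(5,q)$ has a maximal partial ovoid of size $q^2+q+1$ and, for $q$ even, one of size $2q^2-q+1$.
\item[(C)] If $\cW(2n-1,q)$ has a partial ovoid with $m_0$ points on some hyperplane and $m_1$ points off it, then $\cH(2n,q^2)$ has a partial ovoid of size $m_1q^2+m_0$.
\item[(D)] For $q$ even, $\cH(4,q^2)$ has maximal partial ovoids of sizes $q^4+1$ and $q^4-q^3+q+1$. For $q$ as in (A), it has a partial ovoid of size $(q^{7/2}+3q^3-q^{5/2}+3q^2)/3$. The space $\cH(6,q^2)$ has a partial ovoid of size $q^4+q^3+1$ and, for $q$ even, one of size $2q^4-q^3+1$. The space $\cH(8,q^2)$ has one of size $q^5+1$.
\end{itemize}
\end{theorem}

We prove the whole theorem using only standard facts about forms over finite fields. The main device is to take the trace of the equation expressing that two points are orthogonal.

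Section~\ref{symp} treats (A) and (B). In \cite{CDPS}, part (A) comes from a twisted cubic and an orbit of ${\rm PGL}(2,\sqrt q)$, with separate computations for the two non-zero residues of $\sqrt q$ modulo $3$. We replace that example by a different one, lifted from $\cW(5,\sqrt q)$ along the trace. It is about three times as large, it exists for every square $q$, and it is verified in a few lines. For (B) we keep the point sets of \cite{CDPS}. The maximality proof for the first set no longer needs a classification of orbits, a case distinction modulo $3$, or the results of Culbert and Ebert \cite{CE} on Sherk surfaces.

Section~\ref{Herm} treats (C) and (D). The point sets are again essentially those of \cite{CDPS}, where they are reached through tangent-sets, a pencil of Hermitian varieties and a family of Baer subgeometries. Here the partial ovoid property and maximality are both read off from one identity, \eqref{key}.

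Tables~\ref{Tab1} and~\ref{Tab2} compare the sizes. As far as we know, the bold entries are new for odd $q$ in Table~\ref{Tab1}, and for $q$ coprime to $6$ in Table~\ref{Tab2}.

\begin{table}[H]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l||c|c}
 & \cite{CDPS} & this paper\\
\hline\hline
$\cW(3,q)$, $q$ square & $(q^{3/2}+3q-q^{1/2}+3)/3$, $\gcd(q,6)=1$ & {\boldmath $q^{3/2}+q+1$}\\
$\cW(3,q)$, $q$ cube & & {\boldmath $q^{5/3}+1$}\\
\hline
$\cW(5,q)$ & $q^2+q+1$ & same\\
$\cW(5,q)$, $q$ even & $2q^2-q+1$ & same\\
\hline
\end{tabular}
\caption{\label{Tab1}Sizes of partial ovoids in the symplectic case.}
\end{table}

\begin{table}[H]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l||c|c}
 & \cite{CDPS} & this paper\\
\hline\hline
$\cH(4,q^2)$, $q$ even & $q^4+1$ & same\\
$\cH(4,q^2)$, $q$ square & $(q^{7/2}+3q^3-q^{5/2}+3q^2)/3$, $\gcd(q,6)=1$ & {\boldmath $q^{7/2}+q^3+1$}\\
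$\cH(4,q^2)$, $q$ cube & & {\boldmath $q^{11/3}+1$}\\
\hline
$\cH(6,q^2)$ & $q^4+q^3+1$ & same\\
$\cH(6,q^2)$, $q$ even & $2q^4-q^3+1$ & same\\
\hline
$\cH(8,q^2)$ & $q^5+1$ & same\\
\hline
\end{tabular}
\caption{\label{Tab2}Sizes of partial ovoids in the Hermitian case.}
\end{table}

\section{Preliminaries}\label{pre}

We denote a point by a vector spanning it. Two points of a polar space lie in a common generator exactly when they are orthogonal. Hence pairwise non-orthogonal isotropic vectors span distinct points, and these form a partial ovoid. A partial ovoid is maximal exactly when every point of the polar space is orthogonal to one of its points.

Let $f$ be a non-degenerate alternating form on an $\F_q$-space $U$ of dimension $2n-2$. Write $\cW(U,f)$ for the polar space defined on $\F_q\oplus U\oplus\F_q$ by the form
\[
\big((s,u,t),(s',u',t')\big)\longmapsto st'-s't+f(u,u').
\]
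Non-degenerate alternating forms of the same dimension are isometric, so this is a model of $\cW(2n-1,q)$. The points not orthogonal to $P_\infty=(0,0,1)$ are the points $(1,u,t)$, and the product of two of them is
\begin{equation}\label{aff}
t'-t+f(u,u').
\end{equation}
The symplectic group is transitive on points, so a non-empty partial ovoid may be assumed to contain $P_\infty$. Its other points then have the form $(1,u,t)$.

Let $N$ and $T$ be the norm and the trace from $\F_{q^3}$ to $\F_q$, and put $x^\#=x^{q+q^2}$, so that $xx^\#=N(x)$. Multiplying out the three conjugates of $x-y$ gives
\begin{equation}\label{norm}
N(x-y)=N(x)-N(y)+T(xy^\#-x^\#y).
\end{equation}
This identity yields two known examples. The first is from \cite{CDPS}, and the second is the Desarguesian partial ovoid \cite{K,C}.

\begin{lemma}\label{ex}
Let $U=\F_{q^3}^2$ and $f((x_1,x_2),(y_1,y_2))=T(x_1y_2-x_2y_1)$. The sets
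\[
\cO_5=\{(x,x^\#)\mid N(x)=1\},\qquad
\cO_7=\{(1,x,x^\#,-N(x))\mid x\in\F_{q^3}\}\cup\{P_\infty\}
\]
are partial ovoids of the $\cW(5,q)$ defined by $f$ and of $\cW(7,q)=\cW(U,f)$, respectively. Their sizes are $q^2+q+1$ and $q^3+1$.
\end{lemma}
\begin{proof}
In either set, the vectors with parameters $x\ne y$ have product $N(x-y)\neq0$, by \eqref{norm}.
\end{proof}

For one maximality statement we use Chevalley's theorem \cite[Chapter 6]{LN}: a form of degree $d\ge1$ in more than $d$ variables over $\F_q$ has a non-trivial zero.

\section{Partial ovoids of symplectic polar spaces}\label{symp}

\subsection{$\cW(3,q)$, $q$ a square or a cube}

\begin{prop}\label{lift}
Let $q=r^k$. If $\cW(2k+1,r)$ has a partial ovoid of size $m+1$, then $\cW(3,q)$ has a partial ovoid of size $mr^{k-1}+1$.
\end{prop}
\begin{proof}
Let $f$ be the determinant form on $U=\F_q^2$, and let $\Tr$ be the trace from $\F_q$ to $\F_r$. Over $\F_r$, the space $U$ has dimension $2k$ and $\Tr\circ f$ is a non-degenerate alternating form. So we may take the given partial ovoid $\cO$ in $\cW(U,\Tr\circ f)=\cW(2k+1,r)$, with $P_\infty\in\cO$. In $\cW(U,f)=\cW(3,q)$ consider the set
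\[
\{(1,u,t)\mid u\in U,\ t\in\F_q,\ (1,u,\Tr(t))\in\cO\}\cup\{P_\infty\},
\]
which has $mr^{k-1}+1$ points. Suppose that two of its points $(1,u,t)$, $(1,u',t')$ are orthogonal, that is, $t'-t+f(u,u')=0$. Taking the trace shows that the points $(1,u,\Tr(t))$ and $(1,u',\Tr(t'))$ of $\cO$ are orthogonal, hence equal. Thus $u=u'$, and the equation becomes $t=t'$.
\end{proof}

\begin{theorem}\label{W3}
The space $\cW(3,q)$ has a partial ovoid of size $q^{3/2}+q+1$ if $q$ is a square, and one of size $q^{5/3}+1$ if $q$ is a cube.
\end{theorem}
\begin{proof}
Apply Proposition~\ref{lift} to the examples of Lemma~\ref{ex} over $\F_r$. For $k=2$ we have $m=r^2+r$, and for $k=3$ we have $m=r^3$.
\end{proof}

The first size exceeds the one in (A) by $(2q^{3/2}+q^{1/2})/3$. Subsets of partial ovoids are partial ovoids, so (A) follows.

\begin{remark}
Composing a form with the trace is the usual field reduction of polar spaces; see \cite{LV}. The closest relative of Proposition~\ref{lift} known to us is Siciliano's correspondence \cite{Si}, extending work of Lunardon, between partial ovoids of orthogonal spaces and locally Hermitian partial ovoids of unitary spaces.
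\end{remark}

\begin{prob}
For odd $q$, decide whether the partial ovoids of Theorem~\ref{W3} are maximal.
\end{prob}

\subsection{A maximal partial ovoid of $\cW(5,q)$ of size $q^2+q+1$}

The final count in this subsection is the pencil argument of \cite{CDPS}. It needs only a lower bound for the number of points of a Sherk surface, which we prove directly. The exact numbers are in \cite{CE,FKLS}, and a similar passage to an affine quadric is used in \cite{P}.

\begin{lemma}\label{zeros}
Let $a,b\in\F_{q^3}$ and $c\in\F_q$, and put $G(x)=T(ax+bx^\#)+c$.
\begin{itemize}
\item[1)] If $(a,b)\ne(0,0)$, then $G$ has at least $q^2-q$ zeros in $\F_{q^3}$.
\item[2)] Either $F=N+G$ has at least $q^2-q+1$ zeros in $\F_{q^3}$, or there is an $s\in\F_{q^3}$ with $F(x)=N(x-s)$ for all $x$.
\end{itemize}
\end{lemma}
\begin{proof}
1) If $b=0$, the zeros form an affine plane. If $b\ne0$, the conic $T(bx^\#)=0$ is non-degenerate, because in the coordinates $x_i=x^{q^i}$ its equation is $bx_1x_2+b^qx_2x_0+b^{q^2}x_0x_1=0$. So the quadric of $\PG(3,q)$ with affine equation $G=0$ is elliptic, hyperbolic or a cone over this conic. It has at least $q^2+1$ points, of which $q+1$ are at infinity.

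2) By Chevalley's theorem, the cubic form $N(x)+wT(bx^\#)+w^2T(ax)+cw^3$ on $\F_{q^3}\oplus\F_q$ has a non-trivial zero $(x,w)$. Necessarily $w\ne0$, so $s=x/w$ is a zero of $F$. Every $\F_q$-linear functional on $\F_{q^3}$ has the form $z\mapsto T(a'z)$, so expanding about $s$ gives
\[
F(s+z)=N(z)+T(a'z+b'z^\#)
\]
for some $a',b'\in\F_{q^3}$. If $a'=b'=0$, then $F(x)=N(x-s)$. Otherwise we use that, for $y\ne0$,
\[
N(y)F(s+1/y)=1+T(b'y+a'y^\#).
\]
By 1) the right side has at least $q^2-q$ zeros, all different from $0$. Each gives a zero of $F$ other than $s$.
\end{proof}

\begin{theorem}\label{W5}
The partial ovoid $\cO_5$ of $\cW(5,q)$ is maximal.
\end{theorem}
\begin{proof}
Otherwise some hyperplane misses $\cO_5$. This means that some $g(x)=T(ax+bx^\#)$ with $(a,b)\ne(0,0)$ has no zero of norm $1$. Then $g$ and the $q$ functions $F_\lambda=N-1+\lambda g$, $\lambda\in\F_q$, have pairwise disjoint zero sets. If $\lambda\ne0$, we cannot have $F_\lambda(x)=N(x-s)$ for all $x$: putting $x=0$ would give $N(s)=1$, and then $x=s$ would give $g(s)=0$. Since $F_0$ has $q^2+q+1$ zeros, Lemma~\ref{zeros} yields the contradiction
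\[
q^3\ge(q^2-q)+(q^2+q+1)+(q-1)(q^2-q+1)=q^3+2q.\qedhere
\]
\end{proof}

\subsection{A maximal partial ovoid of $\cW(5,q)$, $q$ even, of size $2q^2-q+1$}

From now on $\bar z=z^q$ and $\Tr(z)=z+\bar z$ for $z\in\F_{q^2}$. Let $q$ be even. We work in $\cW(U,f)$ with $U=\F_{q^2}^2$ and $f((z,w),(z',w'))=\Tr(z\bar z'+w\bar w')$. Put $P(z,w)=(1,z,w,z^{q+1})$. By \eqref{aff}, the product of $P(z,w)$ and $P(z',w')$ is
\begin{equation}\label{even}
(z+z')^{q+1}+\Tr(w\bar w').
\end{equation}
In these coordinates the example of \cite{CDPS} reads as follows.

\begin{theorem}\label{W5even}
The set
\[
\{P(z,0)\mid z\in\F_{q^2}\setminus\F_q\}\ \cup\ \{P(z,w)\mid z\in\F_q,\ w^{q+1}=z^2\}\ \cup\ \{P_\infty\}
\]
is a maximal partial ovoid of $\cW(5,q)$ of size $2q^2-q+1$.
\end{theorem}
\begin{proof}
In the second part each $w\in\F_{q^2}$ determines a unique $z$, which gives the size. For two distinct points of the second part, \eqref{even} equals $(w+w')^{q+1}\neq0$. For any other two distinct points $P(z,w)$, $P(z',w')$ of the set, it equals $(z+z')^{q+1}\ne0$.

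A point not orthogonal to $P_\infty$ can be written as $(1,c,d,c^{q+1}+\rho)$ with $\rho\in\F_q$. Its product with $P(z,w)$ is
\[
(z+c)^{q+1}+\rho+\Tr(d\bar w),
\]
and we must make this vanish at a point of the set. If $\rho\ne0$, the equation $(z+c)^{q+1}=\rho$ has $q+1\ge3$ solutions. At most two lie in $\F_q$, where the equation is quadratic. Take a solution $z\notin\F_q$ and $w=0$. If $\rho=0$, take $z=c$. For $c\notin\F_q$ take $w=0$. For $c\in\F_q$ take $w$ with $\Tr(d\bar w)=0$ and $w^{q+1}=c^2$; it is obtained by scaling a non-zero solution of the first equation, since every element of $\F_q$ is a square.
\end{proof}

Theorems~\ref{W5} and~\ref{W5even} prove (B).

\section{Partial ovoids of Hermitian polar spaces}\label{Herm}

\subsection{From $\cW(2n-1,q)$ to $\cH(2n,q^2)$}

Let $\beta$ be the form defining $\cW(2n-1,q)$ on $\F_q^{2n}$, extended bilinearly to $\F_{q^2}^{2n}$. Choose $\omega,\theta\in\F_{q^2}$ with $\bar\omega=-\omega\ne0$ and $\theta+\bar\theta=1$. Then
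\[
h\big((x,\zeta),(x',\zeta')\big)=\omega\,\beta(x,\bar x')+\zeta\bar\zeta'
\]
is a non-degenerate Hermitian form on $\F_{q^2}^{2n}\oplus\F_{q^2}$, so it defines $\cH(2n,q^2)$.

Let $\Pi$ be a hyperplane of $\PG(2n-1,q)$. It has an equation $\beta(v,e)=0$ with $0\ne e\in\F_q^{2n}$. For $z\in\F_{q^2}$ and $x\in\F_{q^2}^{2n}$ put
\[
\tau_z(x)=\big(x+\omega^{-1}\theta z\bar z\,\beta(x,e)\,e,\ \ z\,\beta(x,e)\big).
\]
Substituting into $h$ gives
\begin{equation}\label{key}
h\big(\tau_z(x),\tau_u(x')\big)=\omega\,\beta(x,\bar x')+\beta(x,e)\,\beta(\bar x',e)\,\kappa(z,u),
\end{equation}
where $\kappa(z,u)=z\bar u-\theta z\bar z-\bar\theta u\bar u$. Note that
\[
\kappa(z,z)=0,\qquad \Tr(\kappa(z,u))=-(z-u)^{q+1}.
\]
Given a partial ovoid $\cO$ of $\cW(2n-1,q)$, fix a vector of $\F_q^{2n}$ for each of its points, and set
\[
\widehat\cO=\{\tau_z(v)\mid v\in\cO,\ z\in\F_{q^2}\}.
\]

\begin{theorem}\label{H}
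The set $\widehat\cO$ is a partial ovoid of $\cH(2n,q^2)$ of size $q^2|\cO\setminus\Pi|+|\cO\cap\Pi|$.
\end{theorem}
\begin{proof}
By \eqref{key}, each $\tau_z(v)$ is isotropic. Suppose that $h(\tau_z(v),\tau_u(w))=0$ with $v,w\in\cO$. Since $\omega\beta(v,w)$ has trace zero, the trace of \eqref{key} gives
\[
\beta(v,e)\,\beta(w,e)\,(z-u)^{q+1}=0.
\]
So $z=u$, or one of $v,w$ lies in $\Pi$. In both cases \eqref{key} reduces to $\beta(v,w)=0$, whence $v=w$. Thus either $(v,z)=(w,u)$, or $v=w\in\Pi$. For $v\in\Pi$ the vector $\tau_z(v)=(v,0)$ does not depend on $z$, and both claims follow.
\end{proof}

This proves (C).

\begin{theorem}\label{Hmax}
If $\cO$ is an ovoid of $\cW(3,q)$, then the partial ovoid $\widehat\cO$ of $\cH(4,q^2)$ is maximal.
\end{theorem}
\begin{proof}
Let $X=(x,\zeta)$ be a point of $\cH(4,q^2)$. We find a point of $\widehat\cO$ orthogonal to it.

Suppose first that $\beta(x,e)=0$ and $\zeta\ne0$. Some generator of $\cW(3,q)$ meets $\Pi$ only in a point outside $\cO$, so there is a $v\in\cO\setminus\Pi$. Then $h(X,\tau_z(v))=\omega\beta(x,v)+\zeta\bar z\,\beta(v,e)$ vanishes for a suitable $z$.

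Otherwise $\zeta=z\beta(x,e)$ for some $z$, and so $X=\tau_z(y)$ with $y=x-\omega^{-1}\theta z\bar z\,\beta(x,e)e$. Write $y=a+\xi b$ with $a,b\in\F_q^4$ and $\xi\in\F_{q^2}\setminus\F_q$. By \eqref{key},
\[
0=h(X,X)=\omega\beta(y,\bar y)=\omega(\bar\xi-\xi)\beta(a,b).
\]
Hence some generator of $\cW(3,q)$ contains $a$ and $b$. If $v$ is the point of $\cO$ on it, then $h(X,\tau_z(v))=\omega\beta(y,v)=0$, again by \eqref{key}.
\end{proof}

\subsection{Partial ovoids of $\cH(2n,q^2)$, $n\in\{2,3,4\}$}

\begin{cor}\label{final}
\leavevmode
\begin{itemize}
\item For $q$ even, $\cH(4,q^2)$ has maximal partial ovoids of sizes $q^4+1$ and $q^4-q^3+q+1$.
\item $\cH(4,q^2)$ has a partial ovoid of size $q^{7/2}+q^3+1$ if $q$ is a square, and one of size $q^{11/3}+1$ if $q$ is a cube.
\item $\cH(6,q^2)$ has a partial ovoid of size $q^4+q^3+1$ and, for $q$ even, one of size $2q^4-q^3+1$.
\item $\cH(8,q^2)$ has a partial ovoid of size $q^5+1$.
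\end{itemize}
\end{cor}
\begin{proof}
If we choose $e\in\cO$, then $\cO\cap\Pi=\{e\}$ and $|\widehat\cO|=q^2(|\cO|-1)+1$. Applied to Theorem~\ref{W3}, Lemma~\ref{ex} and Theorem~\ref{W5even}, this gives the last three items.

For $q$ even, let $\cO$ be an ovoid of $\cW(3,q)$, for instance an elliptic quadric. It has $q^2+1$ points. The plane $\Pi$ is the union of the $q+1$ generators through $e$, so it contains $1$ or $q+1$ points of $\cO$ according as $e\in\cO$ or $e\notin\cO$. Now apply Theorems~\ref{H} and~\ref{Hmax}.
\end{proof}

Since $q^{7/2}+q^3+1>(q^{7/2}+3q^3-q^{5/2}+3q^2)/3$, part (D) follows. This completes the proof of Theorem~\ref{main}.

\begin{remark}
A {\em tangent-set} \cite{CDPS} is a set of points of $\PG(2n-1,q^2)$ no two of which lie on a line tangent to, or contained in, $\cH(2n-1,q^2)$. We did not need these sets, but they can be recovered. Project $\widehat\cO$ from $P=(0,1)$ onto its polar hyperplane $P^\perp:\zeta=0$. The image $\cT$ consists of the points $v+\lambda\omega^{-1}\theta\beta(v,e)e$ with $v\in\cO$, $\lambda\in\F_q$. As $\omega^{-1}\theta\notin\F_q$, it has $q|\cO\setminus\Pi|+|\cO\cap\Pi|$ points, and $\widehat\cO$ is the full intersection of $\cH(2n,q^2)$ with the cone with vertex $P$ and base $\cT$.

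A line $\ell$ of $P^\perp$ is tangent to or contained in $P^\perp\cap\cH(2n,q^2)$ exactly when the plane $\langle P,\ell\rangle$ is degenerate, that is, when $\ell$ is the projection of a line of $\cH(2n,q^2)$. Hence $\cT$ is a tangent-set. Every line through $P$ meets $\cH(2n,q^2)$, so $\cT$ is also maximal whenever $\widehat\cO$ is.
\end{remark}

\end{document}
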